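\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lat}{\mathcal{L}}

\title{Robust Stable Matchings:\\ A Short Proof via Sets of Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is robust for a family of stable matching instances if it is stable in each
of them. Gangam, Mai, Raju and Vazirani proved that when every instance differs from a
base instance in a single preference list, the robust matchings form a sublattice whose
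Birkhoff partial order can be found in polynomial time. Their proof uses rotations,
compressions of posets and a structure theorem for semi-sublattices.

We give a short proof that starts from the definition of stability. We extend this
definition from matchings to arbitrary sets of pairs, in such a way that it is preserved
by unions. The proof also covers changes by one agent on one side and all agents on the
other, where computing the partial order was left open. With little extra work it gives
the optimal robust matchings, the integrality of the robust polytope, and an
$O(n^{p+1})$-time algorithm when $p\ge1$ workers and any number of firms change their
lists.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the model of Gale and Shapley~\cite{GS}, $n$ workers and $n$ firms rank one another,
and the goal is a matching that no worker and firm would jointly abandon. If the rankings
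are uncertain, one would like a matching that is stable for each of several possible
profiles. Such a matching is called \emph{robust}. Deciding whether one exists is NP-hard
in general~\cite{MO}, so it is natural to consider profiles that are close to one another.

Mai and Vazirani~\cite{MV} began this study, and Gangam, Mai, Raju and Vazirani continued
it in~\cite{GMRV22,GMRV26a} and gave a unified account in~\cite{GMRV}. Their main
algorithmic theorem is the following.

\begin{theorem}[{\cite[Theorem 17]{GMRV}}, first proved in~\cite{GMRV22}]
\label{thm:source}
Let $S$ be a family of instances and let $A\in S$. Suppose that each member of $S$ differs
from $A$ in the list of at most one worker or firm, which may depend on the member. Then the
robust matchings form a sublattice of the stable matching lattice of $A$. In time
$|S|\cdot\mathrm{poly}(n)$ one can decide whether this sublattice is nonempty and, if so,
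construct a partial order that generates it.
\end{theorem}

The only proof we know of has four stages. Sublattices are identified with compressions of
the rotation poset. The matchings destroyed by one changed list are shown to form a
semi-sublattice. A sublattice with such a complement is shown to be defined by a special set
of edges, called a bouquet. Finally, the bouquet is recovered from a membership oracle. The
second stage fails once a worker and a firm change together, and the following question was
left open~\cite[Remark 28]{GMRV}.

\begin{question}
\label{q:open}
Can the partial order be computed in polynomial time when two instances differ at one
worker and one firm, or at one worker and all firms?
\end{question}

\subsection{Our contributions}

We prove Theorem~\ref{thm:source} without any of these four stages, and the same proof
answers Question~\ref{q:open} affirmatively. The starting point is to write stability as
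follows:
\begin{quote}
if firm $f$ has a partner worse than worker $w$, then $w$ has a partner better than $f$.
\end{quote}
This sentence makes sense for any set of pairs, and it is preserved by unions. Hence every
set of pairs has a largest subset that satisfies it in all instances, and greedy deletion
finds that subset. If every worker still has a partner, then giving each worker its best
remaining partner produces a robust matching. Running this procedure on $n^2$ starting sets
lists the elements of the partial order.

Call two instances \emph{adjacent} if at least $n-1$ workers, or at least $n-1$ firms, have
the same lists in both. Our main result, Theorem~\ref{thm:main}, holds for every family that
is \emph{connected} under adjacency. The families of Theorem~\ref{thm:source} are connected,
as are the families of type $(1,n)$ studied in~\cite{GMRV}, in which one worker and all firms
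may change. We therefore also recover the lattice, optimality and integrality theorems for
that case~\cite[Theorems 19, 23, 24 and 26]{GMRV}. Table~\ref{tab:summary} compares the
results. None of our proofs relies on an outside theorem.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Task & Family & In~\cite{GMRV} & Here\\
\midrule
Partial order & as in Theorem~\ref{thm:source} & $k\cdot\mathrm{poly}(n)$ & $O(kn^3+n^4)$\\
Partial order & type $(1,1)$ or $(1,n)$ & open & $O(kn^3+n^4)$\\
Optimal matchings & type $(1,n)$ & polynomial & $O(kn^2)$\\
Existence & pair of type $(p,q)$, $1\le p\le q$ & $O(n^{p+q+2})$ & $O(n^{p+1})$\\
\bottomrule
\end{tabular}
\caption{Running times for $k$ instances. In type $(p,q)$, at most $p$ workers and $q$ firms
change their lists. Our first three bounds hold for all connected families.}
\label{tab:summary}
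\end{table}

\section{Related Work}
\label{sec:related}

The closest work is~\cite{GMRV}, and we borrow three ideas from it. The first is that two
perfect matchings that agree on $n-1$ workers are equal, which is used there to prove the
sublattice property and integrality. The second is to share rejections among simultaneous
runs of Deferred Acceptance. The third, for the general case, is to guess the partners of
agents whose lists change.

For a single instance, our deletion rule is that of the extended Gale--Shapley
algorithm~\cite{GI}. Versions of it handle ties~\cite{Irv}, forbidden pairs~\cite{DFFS} and
partial orders~\cite{FIM}, and Gent et al.~\cite{Gent} view it as constraint propagation.
Gutin, Neary and Yeo~\cite{GNY}, following Balinski and Ratier~\cite{BR}, use iterated
deletion to find all stable matchings of one instance that obey assignment constraints. The
first part of our Lemma~\ref{lem:best} is a combinatorial form of a known property of the
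support of a fractional stable matching~\cite{Rot,RRV}, and our integrality proof follows
the same papers.

Representing a stable matching lattice by the optimal matchings that meet one constraint
each is a standard use of Birkhoff's theorem~\cite{Bir}. It appears in Gusfield and
Irving~\cite{GI}, in Garg~\cite{Garg} for constrained stable matchings, and in Hu and
Garg~\cite{HG} for super-stable matchings. Section~\ref{sec:poset} uses this construction.

When only firms change their lists, robustness is the same as super-stability for the
partial orders obtained by intersecting each firm's lists; see~\cite[Appendix B]{GMRV}.
This reduction does not give Theorem~\ref{thm:source}, in which some instances change a
worker and others a firm. It would count $(w,f)$ as blocking when $w$ wants to deviate in
one instance and $f$ in another. Our contribution is to impose the condition above on one
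common set of pairs, separately for each instance. The classical arguments then apply
directly.

\section{Model and Preliminaries}
\label{sec:prelim}

\subsection{Instances and robust matchings}

Let $\W$ be a set of $n$ workers and $\F$ a set of $n$ firms. An \emph{instance} $I$ gives
each agent $a$ a strict total order $>^I_a$ on the opposite side, where larger is better. We
omit $I$ when it is clear. A \emph{matching} $M$ is a bijection between $\W$ and $\F$, viewed
as a subset of $\W\times\F$, and $M(a)$ is the partner of $a$. It is \emph{stable} in $I$ if
there is no \emph{blocking pair}, that is, no $(w,f)$ with $f>^I_wM(w)$ and $w>^I_fM(f)$.

Throughout, $S$ is a family of $k\ge1$ instances, and $\R$ is the set of \emph{robust
matchings}, those stable in every $I\in S$. Two instances have \emph{type} $(p,q)$ if they
differ in the lists of at most $p$ workers and $q$ firms. They are \emph{adjacent} if they
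have type $(1,n)$ or $(n,1)$, and $S$ is \emph{connected} if the resulting graph on $S$ is
connected. We store each list together with its array of ranks, which takes $O(kn^2)$ time in
total and allows comparisons in constant time.

\subsection{Lattices and partial orders}

Write $M\preceq_I N$ if $M(w)\ge^I_wN(w)$ for all workers $w$. The \emph{meet}
$M\wedge_IN$ assigns to each worker the better of its two partners, and the \emph{join}
$M\vee_IN$ assigns the worse. The stable matchings of $I$ form a lattice $\Lat_I$ under these
operations (see~\cite{GI}; this is also the case $k=1$ of our proof). A \emph{sublattice} is
a possibly empty subset closed under both operations.

A subset of a poset $\Pi$ is \emph{closed} if it contains the predecessors of each of its
elements. We say that $\Pi$ \emph{generates} a lattice if there is a bijection from the
lattice to the closed subsets of $\Pi$ that takes joins to unions and meets to intersections.

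\subsection{Linear programming formulation}

The \emph{robust polytope} $P_S$ consists of all nonnegative $x\in\mathbb{R}^{\W\times\F}$
with row and column sums $1$ such that
\begin{equation}
\label{eq:lp}
\sum_{w'<^I_fw}x_{w'f}\ \le\ \sum_{f'>^I_wf}x_{wf'}
\qquad\text{for all } I\in S,\ w\in\W,\ f\in\F .
\end{equation}
Subtracting each side from $1-x_{wf}$ gives the equivalent form used in~\cite{GMRV}, namely
$\sum_{w'>^I_fw}x_{w'f}\ge\sum_{f'<^I_wf}x_{wf'}$. The incidence vector $\chi^M$ of a
matching violates~\eqref{eq:lp} exactly when $(w,f)$ blocks $M$ in $I$. Thus the integer
points of $P_S$ are the robust matchings.

\section{Results}
\label{sec:results}

\begin{theorem}
\label{thm:main}
Let $S$ be a connected family of $k$ instances.
\begin{enumerate}
\item[(a)] $\R$ is a sublattice of $\Lat_I$ for every $I\in S$, and its meet, join and order
do not depend on $I$.
\item[(b)] In $O(kn^2)$ time one can decide whether $\R$ is nonempty and, if so, find its
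worker-optimal and firm-optimal members.
\item[(c)] If $\R\neq\emptyset$, a poset with at most $n^2$ elements that generates $\R$ can
be constructed in $O(kn^3+n^4)$ time.
\item[(d)] $P_S$ is the convex hull of $\{\chi^M:M\in\R\}$.
\end{enumerate}
\end{theorem}

In Theorem~\ref{thm:source} every instance is adjacent to $A$, so that theorem is a special
case of (a)--(c). These parts are proved in Sections~\ref{sec:sets}--\ref{sec:poset}, and
part (d) in Section~\ref{sec:polytope}. Section~\ref{sec:general} treats families that need
not be connected.

\subsection{Structure of Robust Sets of Pairs}
\label{sec:sets}

Let $E\subseteq\W\times\F$. We call $w$ and $f$ \emph{partners in $E$} if $(w,f)\in E$, and we
call $E$ \emph{full} if every worker has a partner in $E$.

\begin{definition}
The set $E$ is \emph{robust} if, for all $I\in S$, $w\in\W$ and $f\in\F$,
\begin{equation}
\label{eq:star}
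f\text{ has a partner }w'<^I_fw\text{ in }E
\quad\Longrightarrow\quad
w\text{ has a partner }f'>^I_wf\text{ in }E. \tag{$*$}
\end{equation}
\end{definition}

The condition applies whether or not $(w,f)$ belongs to $E$. For a matching $M$ it is just
stability in $I$: if $M(f)<_fw$, then $M(w)\neq f$, so $(w,f)$ fails to block exactly when
$M(w)>_wf$. The two uses of the word ``robust'' therefore agree. It is immediate
from~\eqref{eq:star} that \emph{a union of robust sets is robust}.

\begin{lemma}
\label{lem:best}
Let $E$ be robust and full. For $I\in S$, let $\mu_I$ assign to each worker its best partner
in $E$ according to $I$.
\begin{enumerate}
\item[(i)] $\mu_I$ is a stable matching of $I$, and it gives each firm its worst partner in
$E$ according to $I$.
\item[(ii)] If $S$ is connected, then all the $\mu_I$ are equal. Their common value, denoted
$\mu(E)$, lies in $\R$.
\end{enumerate}
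\end{lemma}

\begin{proof}
(i) Let $f=\mu_I(w)$. Then $w$ has no partner better than $f$, so by~\eqref{eq:star} $f$ has
no partner worse than $w$. Thus $w$ is the worst partner of $f$. In particular $f$ determines
$w$, so $\mu_I$ is injective and hence a matching. Now take any pair $(w,f)$ with
$\mu_I(f)<_fw$. By~\eqref{eq:star}, $w$ has a partner better than $f$. Hence $\mu_I(w)>_wf$,
and the pair does not block.

(ii) By (i), the partner of any agent in $\mu_I$ depends only on $E$ and on that agent's own
list. If $I$ and $I'$ are adjacent, the matchings $\mu_I$ and $\mu_{I'}$ therefore agree on
$n-1$ agents of one side, and so they are equal. By connectivity all the $\mu_I$ are equal,
and this matching is stable in every instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $M,N\in\R$. The set $M\cup N$ is robust and full, so $M\wedge_IN=\mu(M\cup N)\in\R$ for
every $I$. The definitions of $\R$ and of connectivity are symmetric in workers and firms, so
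we may repeat the argument with the sides exchanged. This gives a member of $\R$ that, for
every $I$, assigns to each firm its best and to each worker its worst partner in $M\cup N$.
That matching is $M\vee_IN$. The orders agree because $M\preceq_IN$ means $M\wedge_IN=M$.
\end{proof}

For connected $S$ we now write $\wedge$, $\vee$ and $\preceq$ on $\R$ without a subscript.

\subsection{An Algorithm for Optimal Robust Matchings}
\label{sec:prune}

The empty set is robust, and unions preserve robustness. Hence every set $E$ of pairs has a
largest robust subset, which we denote by $E^*$. The following procedure finds it.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textsc{Prune}$(E)$:
\begin{enumerate}
\item While~\eqref{eq:star} fails for some $(I,w,f)$, delete from $E$ all pairs $(w',f)$ with
$w'<^I_fw$.
\item Return $E$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}
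\label{lem:prune}
\textsc{Prune} returns $E^*$ in $O(kn^2)$ time. The total time remains $O(kn^2)$ if we
repeatedly delete a further pair and resume the procedure.
\end{lemma}

\begin{proof}
Suppose the current set contains $E^*$ and violates~\eqref{eq:star} at $(I,w,f)$. Then $w$ has
no partner better than $f$ in $E^*$, so $f$ has no partner worse than $w$ in $E^*$. Hence no
pair of $E^*$ is ever deleted. The output is a robust subset of $E$ containing $E^*$, so it
equals $E^*$.

For the running time, call $(I,w,f)$ \emph{active} once $w$ has no remaining partner better
than $f$ in $I$. It suffices to carry out the deletions once for each triple that becomes
active. For fixed $(I,w)$, the active triples form a growing prefix of $w$'s list. It ends at
$w$'s best remaining partner, or is the whole list if there is none. Keep a pointer to the end
of this prefix and a queue of newly active triples, and update $w$'s $k$ pointers whenever $w$
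loses a partner. Processing $(I,w,f)$ clears a suffix of $f$'s list in $I$, so for each $(I,f)$
keep a pointer to the longest suffix cleared so far. Each of the $2kn$ pointers moves at most
$n$ steps. Apart from these moves, each of at most $kn^2$ triples costs $O(1)$, and each of at
most $n^2$ deletions costs $O(k)$, whatever its cause.
\end{proof}

\begin{lemma}
\label{lem:oracle}
Let $S$ be connected. A set $E$ contains a robust matching if and only if $E^*$ is full. In
that case $\mu(E^*)$ is a robust matching contained in $E$, and $\mu(E^*)\preceq M$ for every
robust matching $M\subseteq E$.
\end{lemma}

\begin{proof}
If $E^*$ is full, then $\mu(E^*)\in\R$ by Lemma~\ref{lem:best}. Conversely, a robust matching
$M\subseteq E$ lies in $E^*$. Then $E^*$ is full, and the best partner of each worker $w$ in
$E^*$ is at least as good as $M(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
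Apply Lemmas~\ref{lem:prune} and~\ref{lem:oracle} to $E=\W\times\F$. This either shows that
$\R=\emptyset$ or gives the worker-optimal robust matching, which we call $M_0$. Exchanging
the sides gives the firm-optimal one.
\end{proof}

\subsection{Computing Birkhoff's Partial Order}
\label{sec:poset}

Let $S$ be connected and $\R\neq\emptyset$. Fix any $A\in S$ and make all comparisons in $A$.
For each pair $(w,f)$, let
\[
E_{wf}=(\W\times\F)\setminus\{(w,f'):f'>_wf\},
\]
and define $J_{wf}=\mu(E_{wf}^*)$ whenever $E_{wf}^*$ is full. For every $M\in\R$,
\begin{equation}
\label{eq:key}
M(w)\le_wf\quad\Longleftrightarrow\quad J_{wf}\text{ is defined and }J_{wf}\preceq M .
\end{equation}
The forward implication is Lemma~\ref{lem:oracle}. The reverse holds because
$M(w)\le_wJ_{wf}(w)\le_wf$.

Let $\Pi$ be the set of matchings $J_{wf}$ other than $M_0$, ordered by $\preceq$. For
$M\in\R$ and for a closed set $C\subseteq\Pi$, put
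\[
D(M)=\{J\in\Pi:J\preceq M\},\qquad M_C=M_0\vee\bigvee_{J\in C}J .
\]
The set $D(M)$ is closed by transitivity, and $M_C\in\R$ by part (a).

\begin{lemma}
\label{lem:poset}
The maps $M\mapsto D(M)$ and $C\mapsto M_C$ are mutually inverse, and $D$ takes joins to unions
and meets to intersections. Thus $\Pi$ generates $\R$.
\end{lemma}

\begin{proof}
By~\eqref{eq:key}, an element $J_{wf}$ of $\Pi$ lies in $D(M)$ exactly when $M(w)\le_wf$. The
worse of $M(w)$ and $N(w)$ is $\le_wf$ exactly when at least one of them is, and the better
exactly when both are. Hence $D(M\vee N)=D(M)\cup D(N)$ and $D(M\wedge N)=D(M)\cap D(N)$. Since
$D(M_0)=\emptyset$, every closed set $C$ satisfies $D(M_C)=\bigcup_{J\in C}D(J)=C$.

Conversely, let $C=D(M)$. Each matching in the join that defines $M_C$ is $\preceq M$, so
$M_C\preceq M$. For each $(w,f)\in M$, \eqref{eq:key} gives $J_{wf}\in C\cup\{M_0\}$, and hence
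$M_C(w)\le_wJ_{wf}(w)\le_wf$. Thus $M\preceq M_C$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By Lemma~\ref{lem:poset} it remains to compute $\Pi$. Calling \textsc{Prune} once for each pair
gives all the $J_{wf}$ in $O(kn^4)$ time. By~\eqref{eq:key}, testing $J_{wf}\preceq J_{w'f'}$
takes one comparison. So duplicates and $M_0$ can be removed, and the order tabulated, in
$O(n^4)$ time. This already completes the proof of Theorem~\ref{thm:source}.

To save a factor of $n$, fix $w$ and let $g$ immediately follow $f$ in its list. Then
$E_{wg}=E_{wf}\setminus\{(w,f)\}$, so
$E^*_{wg}\subseteq E^*_{wf}\setminus\{(w,f)\}\subseteq E_{wg}$. We therefore obtain $E^*_{wg}$
from $E^*_{wf}$ by deleting $(w,f)$, if it is present, and resuming \textsc{Prune}. Each
$J_{wf}$ is read from the pointers in $O(n)$ time. By Lemma~\ref{lem:prune} the cost is
$O(kn^2)$ per worker, and $O(kn^3)$ in all.
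\end{proof}

\begin{remark}
In~\cite{GMRV} the elements of the poset are sets of rotations of $A$. These labels are easy to
recover. Let $r(M)$ be the closed set of rotations that corresponds to $M$; the map $r$ takes
joins to unions and meets to intersections~\cite{GI}. Label $J\in\Pi$ with
$r(J)\setminus r(J^-)$, where $J^-=M_{D(J)\setminus\{J\}}$. If $J\notin C$ and both $C$ and
$C\cup\{J\}$ are closed, then $M_C\wedge J=J^-$. Passing from $M_C$ to $M_C\vee J$ therefore
eliminates exactly the rotations in the label of $J$.
\end{remark}

\subsection{Integrality of the Robust Polytope}
\label{sec:polytope}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Robust matchings lie in $P_S$. For the converse, take $x\in P_S$ and use induction on the size
of its support $E$. If the left side of~\eqref{eq:lp} is positive, then so is the right side.
This is precisely~\eqref{eq:star}, so $E$ is robust. It is full because the row sums are $1$.
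Let $M=\mu(E)\in\R$ and $\varepsilon=\min_{e\in M}x_e>0$. If $\varepsilon=1$, then $x=\chi^M$.
Otherwise put
\[
y=\frac{x-\varepsilon\chi^M}{1-\varepsilon}.
\]
This vector is nonnegative, has row and column sums $1$, and has smaller support than $x$.

We check~\eqref{eq:lp} for $y$ at $(I,w,f)$. If the left side vanishes for $x$, it vanishes
for $y$. Otherwise $M(f)<_fw$, because $M(f)$ is the worst partner of $f$ in $E$, and then
$M(w)>_wf$ by stability. In this case subtracting $\varepsilon\chi^M$ lowers both sides by
exactly $\varepsilon$. Hence $y\in P_S$. By induction $y$ is a convex combination of robust
matchings, and so is $x=\varepsilon\chi^M+(1-\varepsilon)y$.
\end{proof}

\subsection{The General Case}
\label{sec:general}

Parts (a) and (d) can fail when two agents change on each side. This was shown
in~\cite[Theorems 18 and 25]{GMRV}. For completeness we verify it on a variant of one of the
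examples given there.

\begin{proposition}
There is a pair of type $(2,2)$ whose robust polytope is not integral, and a pair of type
$(2,2)$ whose robust matchings do not form a sublattice.
\end{proposition}

\begin{proof}
Take workers $1,2,3,4$ and firms $a,b,c,d$. Lists are written best first, and a matching is
written as the sequence of partners of $1,2,3,4$. Consider three instances:
\[
\begin{array}{c|cccc|cccc}
   & 1 & 2 & 3 & 4 & a & b & c & d\\ \hline
A  & acbd & bacd & cdab & dcab & 2134 & 1234 & 4132 & 3412\\
A' & abcd & bacd & cdab & dcab & 2134 & 1234 & 4132 & 3412\\
B  & bcad & abcd & cdab & dcab & 1234 & 2134 & 4132 & 3412
\end{array}
\]
The matchings $abcd$ and $badc$ are stable in $A$, and $bacd$ and $abdc$ are stable in $B$,
because each gives one side all its first choices. These two pairs of matchings have the same
midpoint $x$. So $x\in P_{\{A,B\}}$, and $x_{3c}=1/2$. However, no robust matching contains
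$(3,c)$. Since $c$ prefers $1$ to $3$, worker $1$ would need a partner better than $c$, which
must be $a$ in $A$ and $b$ in $B$. Hence $P_{\{A,B\}}$ is not integral.

The matchings $bacd$ and $abdc$ are also stable in $A'$. Indeed, each worker has its first or
second choice, and in the latter case the firm it prefers has its own first choice. Their meet
in $A'$ is $abcd$, which $(1,c)$ blocks in $B$. So the robust matchings of $\{A',B\}$ do not
form a sublattice of $\Lat_{A'}$.
\end{proof}

Nevertheless, Lemmas~\ref{lem:best}(i) and~\ref{lem:prune} hold for every family. This lets us
improve the $O(n^{p+q+2})$ algorithm of~\cite[Theorem 27]{GMRV}, since partners need to be
guessed on one side only.

\begin{theorem}
\label{thm:xp}
Let $1\le p\le n$. Suppose that, outside a set of $p$ workers, each worker has the same list in
all instances of $S$. The firms' lists are arbitrary. Then one can find a robust matching, or
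report that none exists, in $O(kn^{p+1})$ time, and one can enumerate $\R$ with delay
$O(kn^{p+1}+kn^3)$. For any connected family, $\R$ can be enumerated with delay $O(kn^3)$.
\end{theorem}

\begin{proof}
Select $p-1$ of the $p$ workers. For each of the $n^{p-1}$ maps $\varphi$ from the selected
workers to $\F$, obtain $E_\varphi$ from $\W\times\F$ by leaving each selected worker $w$ only
the partner $\varphi(w)$. Every matching lies in exactly one $E_\varphi$.

Let $E\subseteq E_\varphi$ be robust and full. The matchings $\mu_I$ of
Lemma~\ref{lem:best}(i) agree on the $n-p$ workers with fixed lists and on the $p-1$ selected
workers, so they are equal. This equality was the only use of connectivity in
Lemma~\ref{lem:oracle}. Hence one call to \textsc{Prune} finds a robust matching inside any
given subset of $E_\varphi$, or shows that there is none. Trying every $\varphi$ proves the
first claim.

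For enumeration we use the partition method of Murty~\cite{Mur} and Lawler~\cite{Law}. Number
the workers $w_1,\dots,w_n$. Keep a stack of pairs $(E,M)$ in which $M\subseteq E$ is a robust
matching. When the stack is empty, push the next $E_\varphi$ that contains a robust matching,
together with that matching, and stop if there is none. Otherwise pop $(E,M)$ and output $M$.
For $i=1,\dots,n$, form $E_i$ from $E$ by leaving $w_1,\dots,w_{i-1}$ only their partners in $M$
and deleting $(w_i,M(w_i))$. Push each $E_i$ that contains a robust matching, together with
that matching.

Every matching in $E$ other than $M$ lies in exactly one $E_i$, and $M$ lies in none. So each
member of $\R$ is output exactly once. There are at most $n+n^{p-1}$ calls to \textsc{Prune}
before the first output, between two outputs, or after the last. For a connected family, use
the single starting set $\W\times\F$ in place of the sets $E_\varphi$.
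\end{proof}

\begin{remark}
\textbf{Open Problem.} By symmetry, Theorem~\ref{thm:xp} handles pairs of type $(p,q)$ in
polynomial time whenever $\min(p,q)$ is bounded. We do not know whether the problem is
fixed-parameter tractable in $\min(p,q)$.
\end{remark}

\end{document}
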